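# A dichotomy for word problems in cartesian closed categories with finite limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castellan, Clairambault and Dybjer proved that equality of arrows is undecidable in their syntactic presentation of the free locally cartesian closed category. They asked whether this holds for every recursive presentation. We show that it does, and that neither freeness nor dependent products are needed. In *every* cartesian closed category with finite limits, either all finitely generated groups of automorphisms are finite, or one of them has an unsolvable word problem. We also prove that a locally cartesian closed category with decidable equality has no non-invertible monic or epic endomorphism, and that in a topos with decidable equality every finitely generated subcategory is finite.

## 1. Introduction

Categories are locally small. A *lex ccc* is a cartesian closed category with finite limits. Every locally cartesian closed category (lccc, always with a terminal object) is a lex ccc, and so is every elementary topos. We write $\mathcal F$ for a bifree lccc on one object $o$.

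### Previous results

Castellan, Clairambault and Dybjer [1] construct $\mathcal F$ from extensional Martin-Löf type theory. They prove that equality of arrows in this presentation is undecidable, by encoding combinatory logic as a context; see also [2, Theorem 12]. Earlier proofs for extensional type theory needed a universe or natural numbers [5]. In their conclusion they stress that the theorem concerns only their particular presentation, and they leave the case of an arbitrary recursive presentation open. I know of no later strengthening of their theorem.

By contrast, the free cartesian closed category has decidable equality, and its equations are exactly those valid in finite sets [12]. Gurevich [3] and Slobodskoi [11] proved that the uniform word problems for finite semigroups and for finite groups are undecidable. Together with the encoding of [1], such results apply to particular models built from sets. They do not apply directly to an arbitrary category.

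### New results

Let $\varphi_n$ be the $n$-th partial computable function, and put
$$A=\{n:\varphi_n(n)=0\},\qquad B=\{n:\varphi_n(n)=1\}.$$
A *separator* is a set containing $A$ and disjoint from $B$. No separator is decidable. An oracle has *PA degree* if it computes a separator.

**Theorem 1.** For every lex ccc the following are equivalent.

- (a) Some group $\mathrm{Aut}(X)$ has an infinite finitely generated subgroup.
- (b) Some group $\mathrm{Aut}(X)$ does not have finite exponent.
- (c) Some automorphism has infinite order.
- (d) Some group $\mathrm{Aut}(X)$ has a finitely generated subgroup with unsolvable word problem.

The subgroup in (d) can be chosen so that its word problem has PA degree.

**Theorem 2.** Suppose an lccc has a monic or epic endomorphism that is not an automorphism of finite order. Then some monoid $\mathrm{End}(X)$ has a finitely generated submonoid whose word problem has PA degree.

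**Theorem 3.** In every elementary topos exactly one of the following holds.

- (i) Every finitely generated subcategory is finite.
- (ii) Some group $\mathrm{Aut}(X)$ has a finitely generated subgroup with unsolvable word problem.

These statements do not mention presentations, so they apply to a very weak notion of presentation. Say that an oracle $D$ *decides* a category if its arrows can be given names in $\mathbb N$, possibly several each, so that partial $D$-computable functions perform two tasks:

- given names of composable arrows, return a name of the composite;
- given names of parallel arrows, say whether the arrows are equal.

A category is *decidable* if the empty oracle decides it. Nothing is assumed about the set of names, or about computing objects, limits or exponentials.

**Corollary 4 (all presentations).**

1. Suppose a lex ccc $\mathcal C$ has a faithful functor to a decidable category. Then every $\mathrm{Aut}(X)$ is locally finite and of finite exponent. If $\mathcal C$ is an lccc, all its monic or epic endomorphisms are invertible. If $\mathcal C$ is a topos, all its finitely generated subcategories are finite.
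2. If $\mathcal F$ has a faithful functor to a category decided by $D$, then $D$ computes the halting problem. In particular, equality is undecidable in every recursive presentation of every bifree lccc on one object.
3. An oracle decides some lex ccc with an automorphism of infinite order if and only if it has PA degree.

The faithful functors here need not be computable or preserve any structure. Part 2 answers the question of [1].

Call an object $W$ *unbounded* if its internal group of permutations, defined in Section 2, satisfies no law $h^m=1$ with $m\ge1$.

**Corollary 5 (all unbounded models).** There are an object of $\mathcal F$, finitely many automorphisms of it, and a computable sequence of group words $g_n$ in them, such that:

- $g_n=\mathrm{id}$ in $\mathcal F$ for all $n\in A$;
- $Q(g_n)\ne\mathrm{id}$ for all $n\in B$, whenever $Q:\mathcal F\to\mathcal C$ is a functor to a lex ccc that preserves finite limits and exponentials, and $Qo$ is unbounded.

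Hence, for any such $Q$, no decidable set of equations contains all equations true in $\mathcal F$ and only equations true under $Q$.

Thus adding equations to the type theory of [1] can make it decidable only if it forces all permutations of the base type to have bounded order.

### Method

For $\mathcal F$ alone there is a shorter route. One encodes a finitely presented group as a context, in the manner of [1], and proves inequalities using its regular representation in $\mathbf{Set}$.

An arbitrary lex ccc need not have coproducts, a natural numbers object, or a useful functor to $\mathbf{Set}$. The representations witnessing inequalities must therefore be built inside the category, all on one fixed object. We do this by Lagrange interpolation over an internal ring. Interpolation has denominators, and we cannot divide in that ring. We get around this with a finitely presented ring whose matrix representations can be made divisible by any integer *without increasing their dimension*.

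Apart from textbook facts, the only external theorem used is the solution of the restricted Burnside problem. It enters only in the implication (a)⇒(b).

## 2. Conventions

Let $\mathcal C$ be a lex ccc. An *element of $X$ at stage $U$* is an arrow $U\to X$, and we write $X(U)=\mathcal C(U,X)$. Elements at stage $1$ are *global*. We define arrows by typed λ-terms.

For $s,t:X\times Y\to Z$, the subobject
$$\{x\in X\mid \forall y\in Y.\ s(x,y)=t(x,y)\}$$
is the equalizer of the transposes $X\rightrightarrows Z^Y$. An element $x\in X(U)$ lies in it exactly when $s(xu,y)=t(xu,y)$ for all $u:U'\to U$ and all $y\in Y(U')$. Finite conjunctions of such conditions are given by pullbacks.

A monoid, group, semiring or ring object is an object $X$ such that the sets $X(U)$ carry that structure naturally in $U$. It is *(left) cancellative* if every $X(U)$ is. For example,
$$\mathrm{Perm}(W)=\{(f,g)\in W^W\times W^W\mid fg=gf=\mathrm{id}\}$$
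is a group object, the internal group of permutations of $W$. Its group of global elements is $\mathrm{Aut}(W)$.

Semirings have $0$, $1$ and a commutative addition. Their multiplication need not commute, and "cancellative" refers to addition. A cancellative semiring $S$ embeds, functorially, in its ring of differences $S^\pm$. If $S$ is a ring then $S^\pm=S$.

For a commutative monoid object $V$, put
$$\mathcal E(V)=\{f\in V^V\mid f(0)=0,\ \ \forall a,b.\ f(a+b)=f(a)+f(b)\}.$$
This is a semiring object under pointwise addition and composition. Its global elements are the homomorphisms $V\to V$. It is cancellative if $V$ is, and it is a ring object if $V$ is a group object.

## 3. A finitely presented ring

**Lemma 6.** There are a finite alphabet $\Sigma$, a letter $q_A\in\Sigma$, a finite set $\mathcal R$ of relations between nonempty words, and a computable sequence of nonempty words $u_n$, such that the ring
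$$\Lambda=\mathbb Z\langle\Sigma\rangle/(\mathcal R,\ q_A=0)$$
has the following properties.

1. If $n\in A$, then $u_n=0$ in $\Lambda$.
2. If $n\in B$, there is $d\ge1$ such that for **every** $N\ge 1$ there is a ring homomorphism $\rho:\Lambda\to\mathrm{Mat}_d(\mathbb Z)$ with $\rho(u_n)\neq0$ and $\rho(x)\in\mathrm{Mat}_d(N\mathbb Z)$ for all $x\in\Sigma$.

The simulation below, with an extra counter that keeps sets of divisors finite, follows the method of Gurevich [3] as described by Sapir [10].

*Proof.* Fix a deterministic register machine [8] with $r$ registers, a start state $q_s$, and two halting states $q_A,q_B$. Choose it so that, started with register contents $(n,0,\dots,0)$, it halts in $q_A$ if $n\in A$ and in $q_B$ if $n\in B$.

A *configuration* is a triple $(q,m,k)$, consisting of a state, register contents $m\in\mathbb N^r$, and a clock value $k\in\mathbb N$. Each step of the machine adds $1$ to the clock.

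The alphabet $\Sigma$ consists of the states and the letters of the *blocks* $\{t\},\{a_1,z_1\},\dots,\{a_r,z_r\}$. The set $\mathcal R$ says that letters from different blocks commute. It also contains the following relations for the unique instruction at each non-halting state $q$.

| Instruction at $q$ | Relations |
|---|---|
| Increment register $i$ and go to $q'$ | $q=q'ta_i$ |
| If register $i$ is positive, decrement it and go to $q'$; otherwise go to $q''$ | $qa_i=q't,\quad qz_i=q''tz_i$ |

Let $M$ be the monoid $\langle\Sigma\mid\mathcal R\rangle$. A word *represents* $(q,m,k)$ if it consists of $q$ followed by a shuffle of the words
$$t^k,\quad a_1^{m_1}z_1,\quad\dots,\quad a_r^{m_r}z_r.$$
Put $u_n=q_sa_1^nz_1z_2\cdots z_r$. It represents the initial configuration on input $n$.

All words representing a given configuration are equal in $M$. In such a word, the first letter from the block $\{a_i,z_i\}$ can be moved next to the state letter. That letter is $a_i$ if $m_i>0$ and $z_i$ if $m_i=0$. So consecutive configurations are represented by words equal in $M$. If $n\in A$, then $u_n$ equals a word containing $q_A$. This proves 1.

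Conversely, apply one relation, in either direction, to a word representing a configuration $c$. A commutation gives another word representing $c$. A relation from the table can apply only at the front of the word. Used from left to right, it gives a word representing the successor of $c$. Used from right to left, it gives a word representing a configuration whose successor is $c$.

Now let $n\in B$, and let $c^*=(q_B,m^*,k^*)$ be the final configuration on input $n$. The machine is deterministic and $c^*$ is halting. So if $c'$ is the successor of $c$, the machine reaches $c^*$ from $c$ exactly when it does so from $c'$.

Consequently, every word equal to $u_n$ in $M$ represents a configuration $(q,m,k)$ from which $c^*$ is reached. This takes exactly $k^*-k$ steps, so $k\le k^*$ and $m_i\le m_i^*+k^*$. Also $q\ne q_A$. Thus **only finitely many words equal $u_n$ in $M$, and none of them contains $q_A$.**

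Let $J=\{y\in M: u_n\in My\}$. Any word for an element of $J$ is a suffix of a word for $u_n$. So $J$ is finite, and for $y\in J$ we may define $h(y)$ to be the greatest length of a word for $y$. For $y\in M$ and $x\in\Sigma$ we have:

- $1,u_n\in J$, and $q_Ay\notin J$;
- if $xy\in J$, then $y\in J$ and $h(xy)>h(y)$.

Put $d=|J|$, and let $(e_y)_{y\in J}$ be a basis of $\mathbb Z^d$. Given $N$, define
$$\rho(x)e_y=\begin{cases}N^{\,h(xy)-h(y)}\,e_{xy}&\text{if }xy\in J,\\ 0&\text{otherwise.}\end{cases}$$
All entries of $\rho(x)$ are divisible by $N$.

By induction, the same formula holds with any word $w$ in place of $x$: the exponents telescope, and a product that has left $J$ cannot return to it. The formula depends only on the class of $w$ in $M$, so $\rho$ respects $\mathcal R$. Finally, $\rho(q_A)=0$, and $\rho(u_n)e_1$ is a nonzero multiple of $e_{u_n}$. ∎

## 4. Representing the ring inside a category

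A semiring object $R$ has *characteristic zero* if its global elements $0,\,1,\,1+1,\dots$ are distinct.

**Proposition 7.** Let $R$ be a cancellative semiring object in a lex ccc. Give $V=R^R$ the pointwise addition, and put $E=\mathcal E(V)$. There are an object $P$, constructed from $E$ by finite limits, and a ring homomorphism
$$\pi:\Lambda\to E(P)^\pm$$
with the following property. If $R$ has characteristic zero, then $\pi(u_n)\ne0$ for all $n\in B$.

*Proof.* **Step 1: the object of representations.** As in [1], we form an object of models of a finite presentation. Multiply pairs of elements of a cancellative semiring by
$$(a,b)(a',b')=(aa'+bb',\ ab'+ba').\tag{1}$$
This product is associative, and the map $(a,b)\mapsto a-b$ is multiplicative. Given a family of pairs $(x^+,x^-)_{x\in\Sigma}$ and a word $w$, write $(w^+,w^-)$ for the corresponding product of pairs.

Let $P\subseteq(E\times E)^\Sigma$ be the subobject of this finite power defined by
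$$q_A^+=q_A^-,\qquad v^++w^-=v^-+w^+\quad\text{for each relation }v=w\text{ in }\mathcal R.$$
A family at stage $U$ lies in $P$ exactly when $x\mapsto x^+-x^-$ defines a ring homomorphism $\Lambda\to E(U)^\pm$. The inclusion of $P$ is such a family at stage $P$. Let $\pi$ be the homomorphism it defines.

Suppose $\sigma:\Lambda\to E(1)^\pm$ is a ring homomorphism. Writing each $\sigma(x)$ as a difference gives a global element $p:1\to P$. Then $\sigma=p^*\pi$, where $p^*$ is induced by precomposition with $p$. So it suffices to find, for each $n\in B$, some $\sigma$ with $\sigma(u_n)\ne0$.

**Step 2: interpolation.** The homomorphisms between two cancellative commutative monoid objects form a cancellative commutative monoid, and composition is additive in each variable. We may therefore work with formal differences of homomorphisms. In the resulting preadditive category, the endomorphism ring of $V$ is $E(1)^\pm$.

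Matrices over $\mathbb N$ act on $R^d$. Taking differences gives a ring homomorphism from $\mathrm{Mat}_d(\mathbb Z)$ to the endomorphism ring of $R^d$. It is injective: if two matrices over $\mathbb N$ act equally, evaluate at the standard basis vectors and use characteristic zero. We identify integer matrices with their images.

Fix $n\in B$. Take $d$ from Lemma 6(2), and put $N=(d-1)!$. For $1\le j\le d$, let
$$L_j(\xi)=N\prod_{\substack{1\le i\le d\\ i\ne j}}\frac{\xi-i}{j-i}.$$
The denominator is $\pm(j-1)!\,(d-j)!$, which divides $N$. So $L_j\in\mathbb Z[\xi]$, and $L_j(i)=N\delta_{ij}$ for $1\le i\le d$. Write $L_j=L_j^+-L_j^-$ with $L_j^+,L_j^-\in\mathbb N[\xi]$.

Define homomorphisms $\varepsilon:V\to R^d$ and $\iota^+,\iota^-:R^d\to V$ by
$$\varepsilon(f)=(f(1),\dots,f(d)),\qquad \iota^{\pm}(c_1,\dots,c_d)=\lambda\xi.\sum_{j}L_j^{\pm}(\xi)\,c_j .$$
The composite $\varepsilon\iota^\pm$ is the matrix $(L_j^\pm(i))_{i,j}$. Hence $\iota=\iota^+-\iota^-$ satisfies
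$$\varepsilon\iota=N\cdot I .$$

For $C\in\mathrm{Mat}_d(N\mathbb Z)$, the matrix $C/N$ has integer entries, and we put
$$\Phi(C)=\iota\,(C/N)\,\varepsilon\ \in E(1)^\pm .$$
The map $\Phi$ is additive. It is multiplicative, because
$$\Phi(C)\Phi(C')=\iota\,(C/N)\,N\,(C'/N)\,\varepsilon=\Phi(CC').$$
It is injective, because $\varepsilon\,\Phi(C)\,\iota=NC$.

Now take $\rho$ from Lemma 6(2) for this $N$. This is possible because $d$ does not depend on $N$. Set $\sigma(x)=\Phi(\rho(x))$ for $x\in\Sigma$. Then $\sigma(w)=\Phi(\rho(w))$ for every nonempty word $w$. The defining relations of $\Lambda$ involve only nonempty words, so $\sigma$ extends to a unital ring homomorphism on $\Lambda$. Finally, $\sigma(u_n)=\Phi(\rho(u_n))\ne0$. ∎

The next lemma supplies the semiring.

**Lemma 8.** Let $H$ be a left cancellative monoid object in a lex ccc, and let $s\in H(1)$. From these one can construct, by finite limits and exponentials, a cancellative semiring object $R$ with the following properties. If $H$ is a group object, $R$ is a ring object. If $s^m\ne1$ for all $m\ge1$, then $R$ has characteristic zero.

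*Proof.* Form the centralizer of $s$ and its centre:
$$K=\{h\in H\mid hs=sh\},\qquad G=\{h\in K\mid\forall k\in K.\ hk=kh\}.$$
Both are submonoid objects of $H$, and both are subgroup objects if $H$ is a group object. The monoid object $G$ is commutative and cancellative. Every element of $K$, at every stage, commutes with $s$, so $s\in G(1)$.

Put $R=\mathcal E(G)$. The element $m\cdot1\in R(1)$ is the homomorphism $h\mapsto h^m$, which sends $s$ to $s^m$. If no positive power of $s$ is $1$, then the powers of $s$ are distinct by cancellation. ∎

## 5. From one automorphism to an unsolvable word problem

**Proposition 9.** There is a computable sequence of group words $g_n$ over a fixed finite alphabet $\Delta$ with the following property. From an automorphism $s$ of an object $W$ in any lex ccc one can construct, by finite limits and exponentials, an object $X$ and an interpretation of $\Delta$ in $\mathrm{Aut}(X)$ such that:

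- $g_n=\mathrm{id}$ for all $n\in A$;
- if $s$ has infinite order, $g_n\neq\mathrm{id}$ for all $n\in B$.

*Proof.* Apply Lemma 8 to $\mathrm{Perm}(W)$ and $s$, and then apply Proposition 7. Here $R$ and $E$ are ring objects. So $S=E(P)$ is an ordinary ring, and $\pi$ maps $\Lambda$ to $S$.

Put $X=P\times E^3$. A matrix $C\in\mathrm{Mat}_3(S)$ acts on $X$ by
$$(p,v)\mapsto(p,\ C(p)\,v).$$
This gives a monoid homomorphism $\mathrm{Mat}_3(S)\to\mathrm{End}(X)$. It is injective: at stage $P$, taking $p=\mathrm{id}_P$ and $v$ a standard basis vector recovers a column of $C$. Hence $\mathrm{GL}_3(S)$ embeds in $\mathrm{Aut}(X)$.

For $i\ne j$, let $e_{ij}(a)$ be the elementary matrix with entry $a$ in position $(i,j)$. Write $[g,h]=ghg^{-1}h^{-1}$. Over any ring one has the standard identity
$$[e_{ik}(a),e_{kj}(b)]=e_{ij}(ab)\qquad\text{when }\{i,j,k\}=\{1,2,3\}.$$

Let $\Delta$ have a letter $\delta_{ij,x}$ for each $i\neq j$ and each $x\in\Sigma$. Interpret it as $e_{ij}(\pi(x))$. For nonempty words over $\Sigma$, define group words recursively by
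$$\gamma_{ij}(x)=\delta_{ij,x},\qquad \gamma_{ij}(xw)=[\delta_{ik,x},\ \gamma_{kj}(w)],$$
where $k$ is the third index. By induction, $\gamma_{ij}(w)$ is interpreted as $e_{ij}(\pi(w))$.

Put $g_n=\gamma_{12}(u_n)$. Then $g_n=\mathrm{id}$ exactly when $\pi(u_n)=0$. Lemma 6(1) and Proposition 7 finish the proof. ∎

## 6. Proof of Theorem 1

For an object $W$, define
$$W^\sharp=\{(f,g,w)\in W^W\times W^W\times W\mid fg=gf,\ \ f(g(w))=w\},$$
$$\theta_W(f,g,w)=(f,g,f(w)).$$
Since $f$ and $g$ commute, both $\theta_W$ and $(f,g,w)\mapsto(f,g,g(w))$ map $W^\sharp$ to itself, and they are mutually inverse. So $\theta_W\in\mathrm{Aut}(W^\sharp)$.

**Lemma 10.** Suppose $\theta_W^m=\mathrm{id}$ with $m\ge1$. Then:

1. $\mathrm{Perm}(W)$ satisfies the law $h^m=1$.
2. Every subsemigroup of $\mathrm{End}(W)$ that is a group has exponent dividing $m$. Its neutral element need not be $\mathrm{id}_W$.

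*Proof.* The hypothesis says that $f^m(w)=w$ for every element $(f,g,w)$ of $W^\sharp$, at every stage.

For 1, let $(f,g)\in\mathrm{Perm}(W)(U)$. Apply the hypothesis at stage $U\times W$, with $w$ the second projection.

For 2, let $f$ belong to such a group, with inverse $g$ and neutral element $e$. The names of $f$ and $g$, together with $w=e:W\to W$, form an element of $W^\sharp$ at stage $W$. Hence $f^m=f^me=e$. ∎

The next lemma is the classical commutator interpolation argument, familiar from Maurer and Rhodes [7]. We include the proof because we need it for infinite groups.

**Lemma 11.** Let $S$ be a nonabelian simple group. Let $a_1,\dots,a_k\in S$ be distinct, and let $b_1,\dots,b_k\in S$. Then there is a group word $w(y)$ with constants from $S$ such that $w(a_i)=b_i$ for all $i$.

*Proof.* Fix $i$. For $J\subseteq\{1,\dots,k\}\setminus\{i\}$, let $N_J$ be the set of values $w(a_i)$, where $w$ ranges over the words with constants satisfying $w(a_j)=1$ for all $j\in J$. This is a normal subgroup of $S$.

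Constant words give $N_\emptyset=S$. The word $ya_j^{-1}$ shows that $N_{\{j\}}\ne1$, so $N_{\{j\}}=S$. Taking commutators of words gives $[N_J,N_{J'}]\subseteq N_{J\cup J'}$. Since $[S,S]=S$, induction gives $N_J=S$ for every $J$.

So there is a word $w_i$ with $w_i(a_i)=b_i$ and $w_i(a_j)=1$ for $j\ne i$. Take $w=w_1\cdots w_k$. ∎

We use the following theorem of Zelmanov [13, 14]. For general exponents it relies on the Hall–Higman reduction [4] and the classification of finite simple groups.

> **Restricted Burnside theorem.** For all $r,e\ge1$, the orders of the finite $r$-generator groups satisfying $x^e=1$ are bounded.

*Proof of Theorem 1.*

**(b)⇒(c).** If $\mathrm{Aut}(W)$ does not have finite exponent, then $\theta_W$ has infinite order by Lemma 10.

**(c)⇒(d).** Take the group generated by the interpretation of $\Delta$ in Proposition 9. Its word problem computes the separator $\{n:g_n=\mathrm{id}\}$.

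**(d)⇒(a).** Finite groups have solvable word problems.

**(a)⇒(b).** Let $\Gamma\le\mathrm{Aut}(W)$ be infinite and finitely generated. We may assume that $\Gamma$ has finite exponent, since otherwise (b) holds already.

By the restricted Burnside theorem, $\Gamma$ has a normal subgroup $\Gamma_0$ of largest finite index. Intersecting with normal cores shows that $\Gamma_0$ lies in every subgroup of finite index. Thus $\Gamma_0$ is infinite and finitely generated, and it has no proper subgroup of finite index.

Being finitely generated and nontrivial, $\Gamma_0$ has a maximal proper normal subgroup. The quotient $S$ is simple and infinite, and therefore nonabelian.

Put $H=\mathrm{Perm}(W)$, so that $\Gamma_0\le H(1)$. Given $k\ge1$, choose distinct $a_0,\dots,a_{k+1}\in S$. By Lemma 11 there is a word $\bar w$ with
$$\bar w(a_i)=a_{i-1}^{-1}a_{i+1}\qquad(1\le i\le k).$$
Lift its constants to $\Gamma_0$. The resulting word defines an arrow $w:H\to H$. Consider
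$$\tau:H\times H\to H\times H,\qquad \tau(x,y)=(y,\ x\,w(y)).$$
This is an automorphism of the object $H\times H$, with inverse $(x,y)\mapsto(y\,w(x)^{-1},\,x)$.

On global elements, $\tau$ preserves $\Gamma_0\times\Gamma_0$ and induces a map on $S\times S$. That map sends $(a_{i-1},a_i)$ to $(a_i,a_{i+1})$ for $1\le i\le k$. Its $k$-th power therefore moves $(a_0,a_1)$, so $\tau^k\ne\mathrm{id}$.

The object $H\times H$ does not depend on $k$. Hence $\mathrm{Aut}(H\times H)$ does not have finite exponent. ∎

## 7. Proof of Theorem 2

Let $s:W\to W$ be monic or epic, and not an automorphism of finite order. Then $s^m\neq\mathrm{id}$ for all $m\ge1$.

Suppose first that $s$ is epic. Each functor $U\times-$ is a left adjoint and so preserves epimorphisms. Hence precomposition with $s$ is a monic endomorphism of $W^W$. Its $m$-th power sends the name of $\mathrm{id}$ to the name of $s^m$, so no positive power of it is the identity. We may therefore assume that $s$ is monic.

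**The object of monic endomorphisms.** Let
$$K=\{(f,x,y)\in W^W\times W\times W\mid f(x)=f(y)\}.$$
Let $\kappa:K\to W^W$ be the projection, and let $K_0\subseteq K$ be defined by $x=y$. The dependent product $\Pi_\kappa$ is a right adjoint, so it preserves subterminal objects. Hence $H=\Pi_\kappa(K_0)$ is a subobject of $W^W$.

By adjunction, $f:U\to W^W$ lies in $H$ exactly when the projection $U\times_{W^W}K\to K$ factors through $K_0$. This says that $(u,x)\mapsto(u,f(u)(x))$ is a monic endomorphism of $U\times W$.

So $H(U)$ is the monoid of monic endomorphisms of $U\times W$ over $U$. In particular, $H$ is a left cancellative monoid object and $s\in H(1)$. Lemma 8 and Proposition 7 now give $E$, $P$ and $\pi$, and $\{n:\pi(u_n)=0\}$ is a separator.

**The finitely generated monoid.** Put $X=P\times(E\times E)$. Using the product (1), define endomorphisms $T_x$ for $x\in\Sigma$, and an endomorphism $\tau$, by
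$$T_x(p,(a,b))=\bigl(p,\ (x^+(p),x^-(p))\,(a,b)\bigr),\qquad \tau(p,(a,b))=(p,(b,a)).$$
For $w=x_1\cdots x_k$, the composite $T_w=T_{x_1}\cdots T_{x_k}$ is left multiplication by $(w^+,w^-)$. The composite $\tau T_w$ is left multiplication by $(w^-,w^+)$. Evaluating at the element $(\mathrm{id}_P,(1,0))$ shows that
$$T_w=\tau T_w\iff w^+=w^-\text{ in }E(P)\iff\pi(w)=0 .$$
Hence the word problem of the monoid generated by $\tau$ and the $T_x$ computes a separator. ∎

## 8. Proof of Theorem 3

Clearly (i) and (ii) exclude each other. Suppose the topos has an infinite subcategory $\mathcal D$ generated by finitely many arrows between finitely many objects. By Proposition 9 it suffices to find an automorphism of infinite order.

**Step 1: many arrows that are simultaneously distinct.** For $f,g:X\to Y$, let $[f=g]\in\mathrm{Sub}(1)$ be the equalizer of their names $1\rightrightarrows Y^X$. A subterminal object $U$ satisfies $U\le[f=g]$ exactly when $U\times f=U\times g$.

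It follows that each prime filter $\mathfrak p$ of the distributive lattice $\mathrm{Sub}(1)$ defines a congruence on $\mathcal D$:
$$f\sim_{\mathfrak p}g\iff[f=g]\in\mathfrak p .$$
If $f\ne g$ then $[f=g]\neq\top$, so some prime filter omits $[f=g]$. The intersection of these congruences is therefore equality.

For each $k$, the category $\mathcal D$ has only finitely many congruences with at most $k$ classes. Indeed, up to isomorphism there are finitely many categories with at most $k$ arrows, and a functor from $\mathcal D$ is determined by its values on the objects and generators.

So if the numbers of classes of the $\sim_{\mathfrak p}$ had a finite bound, equality would be a finite intersection of congruences with finitely many classes. Then $\mathcal D$ would be finite. Hence there is no such bound.

Since $\mathcal D$ has finitely many objects, there is a fixed object $T=Y^X$ with the following property. For every $k\ge2$ there are $m_1,\dots,m_k\in T(1)$ and a prime filter that omits every $[m_i=m_j]$ with $i\ne j$. By primality,
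$$p:=\bigvee_{i\ne j}[m_i=m_j]\ \ne\ \top .$$

**Step 2: cyclic groups in $\mathrm{End}(\Omega^T)$.** Put $W=\Omega^T$. Fix $k$, and take $m_1,\dots,m_k$ and $p$ as above. Define $\varepsilon:W\to\Omega^k$, $\iota:\Omega^k\to W$ and $c:\Omega^k\to\Omega^k$ by
$$\varepsilon(\phi)=(\phi(m_i))_i,\qquad \iota(a)=\lambda t.\ p\vee\bigvee_i\bigl((t=m_i)\wedge a_i\bigr),\qquad c(a)=(p\vee a_i)_i .$$
Since $[m_i=m_j]\le p$ for $i\neq j$, we have $\varepsilon\iota=c$. Distributivity gives $\iota c=\iota$, and clearly $c^2=c$.

Let $\sigma$ be the cyclic shift of the coordinates of $\Omega^k$. It commutes with $c$. For $j\in\mathbb Z/k$ put $f_j=\iota\sigma^j\varepsilon$. Then
$$f_if_j=\iota\sigma^ic\,\sigma^j\varepsilon=f_{i+j},\qquad \varepsilon f_j\iota=c\,\sigma^j .$$
The arrow $c\sigma^j$ sends $(\top,\bot,\dots,\bot)$ to a tuple with $\top$ in one position, determined by $j$, and $p$ in all the others. Since $p\ne\top$, the $f_j$ are distinct.

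Thus $\mathrm{End}(W)$ contains, as a subsemigroup, a cyclic group of order $k$ for every $k\ge 2$. By Lemma 10(2), $\theta_W$ has infinite order. ∎

## 9. Proofs of the corollaries

*Proof of Corollary 5.* Apply Proposition 9 in $\mathcal F$ to the automorphism $\theta_o$. Then $g_n=\mathrm{id}$ for $n\in A$.

Every object in this construction is obtained from $o$ by finite limits and exponentials. Every arrow is obtained from their structure maps and universal properties. So $Q$ carries the construction, up to isomorphism, to the same construction performed on $\theta_{Qo}$.

If $Qo$ is unbounded, then $\theta_{Qo}$ has infinite order by Lemma 10(1). Hence $Q(g_n)\ne\mathrm{id}$ for $n\in B$. A decidable set of equations as in the statement would give a decidable separator. ∎

*Proof of Corollary 4.* Suppose $\mathcal C$ has a faithful functor to a category decided by $D$. Then $D$ solves the word problem of every finitely generated submonoid of every $\mathrm{End}(X)$. To see this, fix names for the images of the identity and of the finitely many generators. Given two words, compute names of their images and compare them. For a finitely generated group, include the inverses among the generators.

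Part 1 now follows from Theorems 1, 2 and 3.

For part 2, bifreeness gives a structure-preserving functor $\mathcal F\to\mathbf{Set}$ that sends $o$ to an infinite set. By Corollary 5,
$$A'=\{n:g_n=\mathrm{id}\text{ in }\mathcal F\}$$
is a separator, and $D$ computes it. Moreover, $A'$ is computably enumerable, because $\mathcal F$ is equivalent to the syntactic category of [1], whose equality is generated by finitely many inference rules. The pair $A,B$ is effectively inseparable, so every computably enumerable separator is creative and hence many-one complete [9]. Thus $D$ computes the halting problem.

For part 3, necessity follows from Theorem 1. For sufficiency, we use the standard fact that an oracle of PA degree computes a complete consistent extension of every consistent, computably axiomatized first-order theory (see [6]). By Henkin's construction it also computes the diagram of a model of such a theory. Apply this to the first-order theory of lex cccs with a named automorphism $s$ and the axioms $s^m\ne\mathrm{id}$ for all $m\ge1$. ∎

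## 10. What is not claimed

Both sides of the dichotomies occur: $\mathbf{FinSet}$ lies on the finite side, and $\mathbf{FinSet}^{\mathbb N}$ on the unsolvable side. We do not claim that every category on the finite side is decidable.

Theorem 1 settles the case of automorphisms in all lex cccs, and Theorem 3 settles the case of arbitrary arrows in toposes. I do not know whether an infinite finitely generated subcategory of an arbitrary lccc always forces some finitely generated monoid of endomorphisms to have an unsolvable word problem.

## References

1. S. Castellan, P. Clairambault, P. Dybjer. Undecidability of equality in the free locally cartesian closed category (extended version). *Logical Methods in Computer Science* 13(4:22), 2017. arXiv:1504.03995.
2. S. Castellan, P. Clairambault, P. Dybjer. Categories with families: unityped, simply typed, and dependently typed. arXiv:1904.00827.
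3. Yu. Gurevich. The word problem for certain classes of semigroups. *Algebra i Logika* 5, 1966.
4. P. Hall, G. Higman. On the $p$-length of $p$-soluble groups and reduction theorems for Burnside's problem. *Proc. London Math. Soc.* (3) 6, 1956.
5. M. Hofmann. *Extensional Concepts in Intensional Type Theory*. PhD thesis, University of Edinburgh, 1995.
6. C. Jockusch, R. Soare. $\Pi^0_1$ classes and degrees of theories. *Trans. Amer. Math. Soc.* 173, 1972.
7. W. Maurer, J. Rhodes. A property of finite simple non-abelian groups. *Proc. Amer. Math. Soc.* 16, 1965.
8. M. Minsky. *Computation: Finite and Infinite Machines*. Prentice-Hall, 1967.
9. H. Rogers. *Theory of Recursive Functions and Effective Computability*. McGraw-Hill, 1967.
10. M. Sapir. Minsky machines and algorithmic problems. arXiv:1504.07736.
11. A. Slobodskoi. Unsolvability of the universal theory of finite groups. *Algebra i Logika* 20, 1981.
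12. R. Statman. Completeness, invariance and λ-definability. *J. Symbolic Logic* 47, 1982.
13. E. Zelmanov. Solution of the restricted Burnside problem for groups of odd exponent. *Izv. Akad. Nauk SSSR Ser. Mat.* 54, 1990.
14. E. Zelmanov. Solution of the restricted Burnside problem for 2-groups. *Mat. Sbornik* 182, 1991.
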